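# A short proof of the model-robustness of standardization in stepped wedge cluster randomized trials

Claude

*Autonomous unpublished manuscript*

## Abstract

In stepped wedge cluster randomized trials, model-robust standardization turns the predictions of a working regression into an estimator of a weighted average treatment effect. Fang et al. (2025) state that this estimator is consistent and asymptotically normal for every working function, and that the conditional mean outcome is the best choice in each period. We give a short proof based on one exact identity. Adding a constant to the working function does not change the estimator, so the residuals can be given mean zero however wrong the model is. The estimation error is then a combination of mean-zero averages, and the classical limit theorems finish the argument. The proof allows fixed numbers of clusters per sequence and yields the asymptotic variance. It also shows that the optimality statement needs a condition that can fail for one of the four estimands. For that case we give a counterexample and the correct optimum.

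## 1 Introduction

A stepped wedge cluster randomized trial (SW-CRT) randomizes the date at which each cluster starts treatment. When cluster-period sizes carry information about outcomes, the average treatment effect depends on how individuals, clusters and periods are weighted. Chen and Li (2025) defined weighted estimands for this setting. Fang et al. (2025) gave super-population versions and proposed an augmented estimator in the tradition of Robins et al. (1994), extending the parallel-arm method of Li et al. (2025). Liu et al. (2026) have since combined this estimator with Bayesian working models.

The main theoretical result of Fang et al. (2025, Section 3.1) has three parts: consistency, asymptotic normality, and optimality of the conditional mean in each period. Their Appendix C proves consistency by computing limits term by term, treating correct and incorrect models separately. It is also cited for normality, but contains no distributional argument. Their Appendix D approaches optimality through influence functions and the projection theory of Tsiatis (2006).

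Limit theorems for related estimators use other machinery. Chen and Li (2025) treat linear working models through the finite-population central limit theorem of Li and Ding (2017). Wang and Chan (2026) study general predictions in single-period finite-population experiments under fourth-moment conditions. Bannick et al. (2025) cover individually randomized trials under covariate-adaptive designs, and Lyu and Wang (2026) analyze a different, cross-fitted estimator for SW-CRTs. We know of no other proof of the three-part statement for the estimator considered here.

In this article, we derive all three parts from one identity. The whole proof is Appendix A. It uses the law of large numbers and central limit theorem for i.i.d. variables, with the usual Slutsky, Cramér–Wold and delta-method steps. It needs no finite-population limit theorem, no semiparametric theory, and no distinction between correct and incorrect models. Consistency and normality are proved for all weights and all working functions with the required moments. The optimality claim cannot be proved exactly as stated, because it is false for the horizontal cluster-average weights. We prove it for the other three weightings and find the true optimum for arbitrary weights.

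The individual ideas have precedents. Su et al. (2023) observe that normalizing the weights recenters the residuals, as an intercept shift would; the prediction unbiasedness of Guo and Basse (2023) is a sample analogue. Conditioning on the assignments to obtain independent samples is a standard device, used for example by Bugni et al. (2018). The orthogonality behind optimal augmentation appears in Tsiatis et al. (2008). Our contribution is to center first, which reduces the weighted multi-period problem to a few lines.

## 2 Treatment effect estimands and the randomization scheme

### 2.1 Notation and assumptions

There are $I$ clusters and a fixed number $J$ of periods. Cluster $i$ adopts treatment at time $A_i\in\{2,\dots,J\}$, so its status in period $j$ is $Z_{ij}=\mathbb I(A_i\le j)$. Let $O_i$ collect its cluster-period sizes, baseline covariates and potential outcomes. The following are functions of $O_i$:

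- the cluster-period weight $W_{ij}>0$, written $\omega_{ij}$ by Fang et al.;
- the weighted cluster-period mean potential outcome $Y_{ij}(z)$, for $z=0,1$;
- the predictors $V_{ij}=(\underline{\mathbf X}_{ij},N_{ij})$, consisting of the covariates and the size of the cluster-period.

As in Fang et al., there is no interference between clusters, no anticipation and no effect of exposure time. The observed mean outcome is therefore $Y_{ij}=Y_{ij}(Z_{ij})$.

**Assumption 1.** The $O_i$ are i.i.d., and $(A_1,\dots,A_I)$ is independent of $(O_1,\dots,O_I)$. The number $n_a$ of clusters with $A_i=a$ is fixed by design, and $n_a/I\to\pi_a$ as $I\to\infty$. For $2\le j\le J-1$, the limiting treated fraction $e_j=\sum_{a\le j}\pi_a$ lies in $(0,1)$.

This formalizes their unstratified staggered rollout. Dependence within a cluster is unrestricted.

We drop the index $i$ to denote a generic cluster $(A,O)$, where $A$ is independent of $O$ and $\Pr(A=a)=\pi_a$. Thus $W_j$ and $N_j$ refer to one cluster and are not period totals. We write
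$$\mathbb P_I g=\frac1I\sum_{i=1}^I g(A_i,O_i),\qquad D_{zj}=\mathbb I(Z_j=z),\qquad p_{1j}=e_j,\quad p_{0j}=1-e_j .$$

### 2.2 Weights and estimands

Fix a nonempty set of periods $\mathcal J\subseteq\{2,\dots,J-1\}$. Sums over $j$ and $l$ run over $\mathcal J$. With $W=\sum_jW_j$ and a contrast function $f$, the estimand is
$$\tau=f\{\mu(1),\mu(0)\},\qquad \mu(z)=\frac{\mathbb E\sum_jW_jY_j(z)}{\mathbb EW}.$$
Taking all rollout periods gives the overall effect, and taking $\mathcal J=\{j\}$ gives the effect in period $j$. Up to a common factor that cancels, the four average treatment effects (ATEs) of Fang et al. use the following weights.

| Estimand | Weight $W_j$ | Function of $V_j$? |
|---|---|---|
| Horizontal individual (h-iATE) | $N_j$ | yes |
| Horizontal cluster (h-cATE) | $N_j/\sum_{s=2}^{J-1}N_s$ | not in general |
| Vertical individual (v-iATE) | $N_j/\mathbb EN_j$ | yes |
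| Vertical cluster (v-cATE) | $1$ | yes |

## 3 Large-sample properties of model-robust standardization

### 3.1 The estimator and the main theorem

For working functions $m_{zj}=m_{zj}(V_j)$, the estimator of Fang et al. is $\hat\tau=f\{\hat\mu(1),\hat\mu(0)\}$, where
$$
\hat\mu(z)=\frac{\sum_j\mathbb P_I(W_j)\,\hat\mu_j(z)}{\mathbb P_IW},\qquad
\hat\mu_j(z)=\frac{\mathbb P_I(W_jm_{zj})}{\mathbb P_IW_j}+\frac{\mathbb P_I\{D_{zj}W_j(Y_j-m_{zj})\}}{\mathbb P_I(D_{zj}W_j)} .\tag{1}
$$
The choice $m=0$ gives their unadjusted estimator.

If a constant is added to $m_{zj}$, the first fraction in $\hat\mu_j(z)$ rises by that constant and the second falls by it. We may therefore replace $m_{zj}$ by its *centered* version
$$m^\circ_{zj}=m_{zj}+\frac{\mathbb E[W_j\{Y_j(z)-m_{zj}\}]}{\mathbb EW_j}.$$
The constant never has to be estimated, since the estimator does not depend on it. Define
$$R_{zj}=W_j\{Y_j(z)-m^\circ_{zj}\},\qquad T_z=\sum_jW_j\{Y_j(z)-\mu(z)\}.$$
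Both are functions of $O$ with mean zero.

When $f$ is differentiable at $(\mu(1),\mu(0))$, with gradient $(c_1,c_0)$, put
$$T=c_1T_1+c_0T_0,\qquad H_j=\frac{c_1R_{1j}}{e_j}-\frac{c_0R_{0j}}{1-e_j}.$$
We say that $(\mathrm M_k)$ holds if $W_j$, $W_jY_j(z)$ and $W_jm_{zj}$ have finite $k$th absolute moments for all $z$ and $j$.

**Theorem 1.** *Suppose Assumption 1 holds, and let $m$ be any collection of fixed measurable working functions.*

*(i) (Consistency.) Under $(\mathrm M_1)$, $\hat\mu(z)\to_p\mu(z)$ for $z=0,1$. Hence $\hat\tau\to_p\tau$ if $f$ is continuous at $(\mu(1),\mu(0))$.*

*(ii) (Normality.) Under $(\mathrm M_2)$, the variables $\sqrt I\{\hat\mu(z)-\mu(z)\}$, $z=0,1$, converge jointly to a mean-zero normal law. If $f$ is differentiable at $(\mu(1),\mu(0))$, then $\sqrt I(\hat\tau-\tau)\to_d\mathcal N(0,\sigma^2(m))$, where*
$$
\sigma^2(m)=\frac{\mathbb ET^2+\sum_{j,l}(e_{\min(j,l)}-e_je_l)\,\mathbb E(H_jH_l)}{(\mathbb EW)^2}.\tag{2}
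$$

*(iii) (Optimality.) In the setting of (ii), let $Y_j(z)$ be integrable and put $m^*_{zj}=\mathbb E\{Y_j(z)\mid V_j\}$. Let $\mathcal G$ be the $\sigma$-field generated by $(W_l,V_l)_{l\in\mathcal J}$, and suppose that*
$$
\mathbb E\{Y_j(z)\mid\mathcal G\}=m^*_{zj}\qquad\text{for all } z \text{ and } j\in\mathcal J.\tag{3}
$$
*Then, with $H_j^*$ denoting $H_j$ computed from $m^*$,*
$$
\sigma^2(m)-\sigma^2(m^*)=\frac{\mathbb E\big[\{\sum_j(Z_j-e_j)(H_j-H_j^*)\}^2\big]}{(\mathbb EW)^2}\ \ge 0.\tag{4}
$$

The proof is in Appendix A. By randomization, $m^*_{zj}=\mathbb E(Y_j\mid Z_j=z,V_j)$.

Condition (3) is automatic when $\mathcal J=\{j\}$ and $W_j$ is a function of $V_j$. Part (iii) therefore contains the period-by-period optimality claim for h-iATE, v-iATE and v-cATE. The condition is also automatic for all four overall estimands if every $V_j$ is enlarged to include the sizes and covariates of all rollout periods.

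**Remark 1 (Estimated v-iATE weights).** In practice $\mathbb EN_j$ is replaced by $\mathbb P_IN_j$. Then $\hat\mu(z)$ is the simple average of the single-period estimators with $W_j=N_j$, so it is consistent by (i). Averaging their expansions (A2) and applying Lemma 1(b) of Appendix A shows that it is also asymptotically normal.

### 3.2 Working models fitted to the trial data

Theorem 1 concerns fixed working functions, as does the proof of Fang et al. The next result transfers it to fitted models. Write $\hat\mu(z;\theta)$ for (1) computed from $m_{zj}(V_j;\theta)$, and let a dot denote the gradient in $\theta$.

**Proposition 1.** *Suppose Assumption 1 holds, and let $\Theta\subset\mathbb R^q$ be compact and convex. Suppose each $m_{zj}(v;\cdot)$ is continuously differentiable on a neighborhood of $\Theta$, with $\mathbb E\{W_j\sup_\Theta\|\dot m_{zj}\|\}<\infty$. Suppose $(\mathrm M_1)$ holds at some $\theta_0\in\Theta$. For any statistic $\hat\theta$ with $\Pr(\hat\theta\in\Theta)\to1$,*
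$$\hat\mu(z;\hat\theta)-\hat\mu(z;\theta_0)=o_p(1)\,\|\hat\theta-\theta_0\|.$$
*Consequently Theorem 1(i) holds for the fitted estimator, even if $\hat\theta$ does not converge. If $\hat\theta-\theta_0=O_p(I^{-1/2})$ and $(\mathrm M_2)$ holds at $\theta_0$, then Theorem 1(ii) holds with $m=m(\cdot\,;\theta_0)$.*

The proof is in Appendix B. The statistic $\hat\theta$ may come from a mixed model or from estimating equations, and it may use all $J$ periods. The model need not be correct at $\theta_0$.

**Remark 2 (Some restriction on fitting is necessary).** Let $W_j=Y_j(z)=1$ and let $V_j$ have no atoms. Fit the function equal to $1$ at the values $V_{ij}$ with $Z_{ij}=z$, and to $0$ elsewhere. Then $\hat\mu_j(z)\to p_{zj}<1$, whereas the target is $1$.

### 3.3 The optimal working function under general weights

Condition (3) cannot be dropped. In both examples below, $J=4$, $f(a,b)=a-b$, and the only covariate is a period-2 variable $X=\pm1$ with equal probabilities. There is no treatment effect, so $T=0$. We take $m_{z2}=\beta X$, which is already centered.

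**Example 1 (One period, h-cATE weights).** Let $N_2=1$, and let $N_3$ be uniform on $\{1,3\}$ and independent of $X$. Put $Y_2(z)=X(2-N_3)$ and $\mathcal J=\{2\}$. Then $m^*_{z2}=0$ and $W_2=1/(1+N_3)$. By (2), the variance is a fixed positive multiple of
$$\mathbb E\{W_2^2(2-N_3-\beta)^2\}=\frac{(1-\beta)^2}{8}+\frac{(1+\beta)^2}{32}.$$
This equals $5/32$ at the conditional mean, $\beta=0$, but only $1/10$ at $\beta=3/5$.

**Example 2 (Two periods, constant weights).** Let all sizes equal $1$, with $\mathcal J=\{2,3\}$, $e_2=1/3$ and $e_3=2/3$. Put $Y_2(z)=0$, $Y_3(z)=X$ and $m_{z3}=0$. Both conditional means vanish, because $V_3$ is constant. By (2), the variance is proportional to $1-\beta+\beta^2$, which is smallest at $\beta=1/2$. Optimality in each period therefore does not imply optimality overall. Roth and Sant'Anna (2023) likewise exploit covariance between periods in staggered designs.

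For a single period, the optimum has a closed form for any weights.

**Proposition 2.** *In the setting of Theorem 1(ii) with $\mathcal J=\{j\}$, the variance $\sigma^2(m)$ is minimized, among working functions satisfying $(\mathrm M_2)$, by*
$$m^\dagger_{zj}=\frac{\mathbb E\{W_j^2Y_j(z)\mid V_j\}-\lambda_z\,\mathbb E(W_j\mid V_j)}{\mathbb E(W_j^2\mid V_j)},$$
*where $\lambda_z$ is the unique constant for which $\mathbb E[W_j\{Y_j(z)-m^\dagger_{zj}\}]=0$.*

The proof is in Appendix C. If $W_j$ is a function of $V_j$, then $\lambda_z=0$ and $m^\dagger=m^*$. In Example 1, $m^\dagger_{z2}=3X/5$. Regression with squared weights to minimize a variance is familiar from Cao et al. (2009).

## 4 Discussion

After centering, model misspecification changes the residuals $R_{zj}$ but never their mean. This one fact gives consistency. It also makes the random denominators in (1) harmless at the $\sqrt I$ scale, since they multiply averages that already tend to zero.

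The proof uses little about the design beyond $Z_j$ being a function of a finite-valued assignment. It therefore applies to closed cohorts. It also applies to longitudinal parallel-arm and crossover trials, with $\operatorname{Cov}(Z_j,Z_l)$ as the coefficient in (2). For h-cATE, adding the cluster's total rollout size to $V_j$ restores the period-by-period optimality of the conditional mean. We have not studied the jackknife variance estimator or trials with few clusters.

## References

Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y., and Ye, T. (2025). A general form of covariate adjustment in clinical trials under covariate-adaptive randomization. *Biometrika*, doi:10.1093/biomet/asaf029.

Bugni, F. A., Canay, I. A., and Shaikh, A. M. (2018). Inference under covariate-adaptive randomization. *Journal of the American Statistical Association*, 113, 1784–1796.

Cao, W., Tsiatis, A. A., and Davidian, M. (2009). Improving efficiency and robustness of the doubly robust estimator for a population mean with incomplete data. *Biometrika*, 96, 723–734.

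Chen, X., and Li, F. (2025). Model-assisted analysis of covariance estimators for stepped wedge cluster randomized experiments. *Scandinavian Journal of Statistics*. arXiv:2306.11267.

Fang, X., Wang, X., Heagerty, P. J., Wang, B., and Li, F. (2025). Model-robust standardization in stepped wedge cluster randomized trials. arXiv:2507.17190.

Guo, K., and Basse, G. (2023). The generalized Oaxaca–Blinder estimator. *Journal of the American Statistical Association*, 118, 524–536.

Jennrich, R. I. (1969). Asymptotic properties of non-linear least squares estimators. *Annals of Mathematical Statistics*, 40, 633–643.

Li, F., Tong, J., Fang, X., Cheng, C., Kahan, B. C., and Wang, B. (2025). Model-robust standardization in cluster-randomized trials. arXiv:2505.19336.

Li, X., and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *Journal of the American Statistical Association*, 112, 1759–1769.

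Liu, R., Ohnishi, Y., Fang, X., Daniels, M. J., and Li, F. (2026). Calibrated Bayesian inference for overall and subgroup-specific causal effects in stepped-wedge cluster-randomized trials. arXiv:2610.20858.

Lyu, L., and Wang, B. (2026). Improving precision in stepped-wedge designs with machine learning and quadratic inference functions. arXiv:2602.10348.

Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association*, 89, 846–866.

Roth, J., and Sant'Anna, P. H. C. (2023). Efficient estimation for staggered rollout designs. *Journal of Political Economy Microeconomics*. arXiv:2102.01291.

Su, F., Mou, W., Ding, P., and Wainwright, M. J. (2023). A decorrelation method for general regression adjustment in randomized experiments. arXiv:2311.10076.

Tsiatis, A. A. (2006). *Semiparametric Theory and Missing Data*. Springer.

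Tsiatis, A. A., Davidian, M., Zhang, M., and Lu, X. (2008). Covariate adjustment for two-sample treatment comparisons in randomized clinical trials: a principled yet flexible approach. *Statistics in Medicine*, 27, 4658–4677.

Wang, R., and Chan, K. C. G. (2026). Randomization inference with general prediction models. arXiv:2612.20424.

## Appendix A. Proof of consistency, normality and optimality

**Lemma 1.** *Suppose Assumption 1 holds.*

*(a) If every $g(a,O)$ is integrable, then $\mathbb P_Ig\to_p\mathbb Eg$.*

*(b) If every $g(a,O)$ has mean zero and finite variance, then $\sqrt I\,\mathbb P_Ig\to_d\mathcal N(0,\mathbb Eg^2)$.*

*Proof.* Given the assignments, $I\,\mathbb P_Ig$ is a sum of $J-1$ independent sums, the $a$th consisting of $n_a$ i.i.d. copies of $g(a,O)$. This conditional law is the same for all assignments. Apply the law of large numbers or the central limit theorem to each sum. A sum with $\pi_a=0$ is negligible, in $L^1$ for (a) and in $L^2$ for (b). ∎

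**The identity.** Put $\hat p_{zj}=\mathbb P_I(D_{zj}W_j)/\mathbb P_IW_j$. Use $m^\circ$ in (1), and note that $W_jm^\circ_{zj}=W_jY_j(z)-R_{zj}$ and $D_{zj}Y_j=D_{zj}Y_j(z)$. This gives
$$\mathbb P_I(W_j)\,\hat\mu_j(z)=\mathbb P_I\{W_jY_j(z)-R_{zj}\}+\mathbb P_I(D_{zj}R_{zj})/\hat p_{zj}.$$
Sum over $j$ and subtract $\mathbb P_I(W)\mu(z)$ to obtain
$$
\mathbb P_I(W)\,\{\hat\mu(z)-\mu(z)\}=\mathbb P_IT_z+\sum_j\left\{\frac{\mathbb P_I(D_{zj}R_{zj})}{\hat p_{zj}}-\mathbb P_IR_{zj}\right\}.\tag{A1}
$$
Each of $T_z$, $R_{zj}$ and $D_{zj}R_{zj}$ has mean zero for every fixed value of $A$. By Lemma 1(a), $\hat p_{zj}\to_pp_{zj}>0$ and $\mathbb P_IW\to_p\mathbb EW>0$.

**Proof of (i).** By Lemma 1(a), the right side of (A1) tends to zero in probability. ∎

**Proof of (ii).** By Lemma 1(b), the averages $\mathbb P_IT_z$, $\mathbb P_IR_{zj}$ and $\mathbb P_I(D_{zj}R_{zj})$ are $O_p(I^{-1/2})$. Replacing $\hat p_{zj}$ and $\mathbb P_IW$ by their limits therefore gives
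$$
\hat\mu(z)-\mu(z)=\mathbb P_I\psi_z+o_p(I^{-1/2}),\qquad
\psi_z=\frac{T_z+\sum_j(D_{zj}/p_{zj}-1)R_{zj}}{\mathbb EW}.\tag{A2}
$$
Lemma 1(b) applies to every linear combination of $\psi_1$ and $\psi_0$, which proves joint normality. By the delta method, $\sqrt I(\hat\tau-\tau)$ is asymptotically normal with variance $\mathbb E(c_1\psi_1+c_0\psi_0)^2$, and
$$c_1\psi_1+c_0\psi_0=\frac{T+\sum_j(Z_j-e_j)H_j}{\mathbb EW}.$$
The variables $Z_j-e_j$ are independent of $O$, with mean zero and covariances $e_{\min(j,l)}-e_je_l$. Squaring and taking expectations gives (2). ∎

**Proof of (iii).** By (3), $W_jm^*_{zj}=\mathbb E\{W_jY_j(z)\mid\mathcal G\}$. Thus $m^*$ satisfies $(\mathrm M_2)$, is already centered, and has $\mathbb E(H_j^*\mid\mathcal G)=0$. The outcomes cancel in $H_l-H_l^*$, so this difference is $\mathcal G$-measurable. Hence $\mathbb E\{H_j^*(H_l-H_l^*)\}=0$ for all $j$ and $l$. Substitute $H_j=H_j^*+(H_j-H_j^*)$ in (2). The cross terms vanish and $T$ does not depend on $m$, which leaves (4). ∎

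## Appendix B. Proof for fitted working models

We use the standard finite-net argument for uniform laws of large numbers (see Jennrich, 1969). Fix $z$ and $j$. By (1), the gradient of $\hat\mu_j(z;\theta)$ is
$$G(\theta)=\frac{\mathbb P_I\{W_j\dot m_{zj}(\theta)\}}{\mathbb P_IW_j}-\frac{\mathbb P_I\{D_{zj}W_j\dot m_{zj}(\theta)\}}{\mathbb P_I(D_{zj}W_j)}.$$
By Lemma 1(a), both fractions have the same limit, so $G(\theta)\to_p0$ for each $\theta$.

Let $r_\epsilon$ be the supremum of $\|\dot m_{zj}(\theta)-\dot m_{zj}(\theta')\|$ over $\theta,\theta'\in\Theta$ with $\|\theta-\theta'\|\le\epsilon$. For a finite $\epsilon$-net $F\subset\Theta$,
$$\sup_\Theta\|G\|\le\max_F\|G\|+\frac{\mathbb P_I(W_jr_\epsilon)}{\mathbb P_IW_j}+\frac{\mathbb P_I(D_{zj}W_jr_\epsilon)}{\mathbb P_I(D_{zj}W_j)}\ \to_p\ \frac{2\,\mathbb E(W_jr_\epsilon)}{\mathbb EW_j}.$$
The limit tends to zero as $\epsilon\downarrow0$, by uniform continuity and dominated convergence. Hence $\sup_\Theta\|G\|\to_p0$.

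On the event $\hat\theta\in\Theta$, the mean value theorem gives
$$|\hat\mu_j(z;\hat\theta)-\hat\mu_j(z;\theta_0)|\le\sup_\Theta\|G\|\,\|\hat\theta-\theta_0\|.$$
Since $\hat\mu(z;\theta)$ is a convex combination of the $\hat\mu_j(z;\theta)$ with coefficients free of $\theta$, the stated bound follows. The difference is $o_p(1)$ because $\Theta$ is bounded, and it is $o_p(I^{-1/2})$ under the rate condition. Now apply Theorem 1 at $\theta_0$. ∎

## Appendix C. Proof of the optimal choice under general weights

Drop the index $j$, and write $m_z^\dagger=u_z-\lambda_zv$, where
$$u_z=\frac{\mathbb E\{W^2Y(z)\mid V\}}{\mathbb E(W^2\mid V)},\qquad v=\frac{\mathbb E(W\mid V)}{\mathbb E(W^2\mid V)}.$$
The conditional Cauchy–Schwarz inequality gives
$$\mathbb E(W^2u_z^2)\le\mathbb E\{W^2Y(z)^2\},\qquad 0<\mathbb E(Wv)=\mathbb E(W^2v^2)\le1.$$
So $\lambda_z$ exists and is unique, and $m^\dagger$ is centered and satisfies $(\mathrm M_2)$. Its residuals obey $\mathbb E(WR_z^\dagger\mid V)=\lambda_z\mathbb E(W\mid V)$.

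For any competitor $m$, the difference $H-H^\dagger$ has the form $Wd(V)$, is square integrable, and has mean zero. Therefore
$$\mathbb E\{R_z^\dagger(H-H^\dagger)\}=\lambda_z\,\mathbb E\{Wd(V)\}=0,\qquad z=0,1.$$
It follows that $\mathbb EH^2=\mathbb E(H^\dagger)^2+\mathbb E(H-H^\dagger)^2$, and (2) gives $\sigma^2(m)\ge\sigma^2(m^\dagger)$. ∎
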